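\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{slashed}
\usepackage{booktabs}

\begin{document}

\title{Strong coupling constants of negative parity heavy baryons with $\pi$ and $K$ mesons at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the heavy quark and $SU(3)$ limits, the couplings of spin-$1/2$ negative parity heavy baryons with $\pi$ and $K$ mesons are fixed by seven constants. Light cone QCD sum rules for all seven are derived at next-to-leading order in $\alpha_s$. The one-loop corrections are obtained in closed form at twist two, for an arbitrary distribution amplitude, and at two-particle twist three. They lower the three couplings that start at twist three by about $35\%$ and remove most of the Borel parameter dependence of the other four. It is also shown that the sextet-sextet coupling extracted from the Ioffe current vanishes at leading power in $1/m_Q$. The same formulas give the radiative corrections for the positive parity baryons, for which the results are compared with lattice QCD.
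\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Negative parity states now form a large part of the known spectrum of singly heavy baryons. They include the antitriplet doublets $\Lambda_c(2595,2625)$, $\Xi_c(2790,2815)$ and $\Lambda_b(5912,5920)$, and sextet candidates such as $\Sigma_c(2800)$, $\Sigma_b(6097)$ and the narrow $\Omega_c$ and $\Omega_b$ resonances~\cite{PDG}. The couplings of these states to one another through $\pi$ and $K$ mesons control their cascade decays and the chiral corrections to their properties.

Aliev, Bilmis and Savci estimated these couplings with light cone sum rules (LCSR) at leading order (LO) in $\alpha_s$~\cite{ABS}. Their heavy quark classification and quark model values are given in~\cite{PY,HKT}. Sum rules also exist for the couplings of the ground state baryons~\cite{GY,ZD,AAS} and for the decays of $P$-wave baryons to the ground states~\cite{Chen,Zhang}, again at LO. Next-to-leading order (NLO) corrections are known for the couplings of heavy mesons~\cite{KRWY,Wang} and for the two-point functions of heavy baryons~\cite{GKY1,GKY2,NKK}. In the two-point functions they reach $100\%$, and every coupling is divided by residues taken from these functions. We know of no corresponding calculation for the $\pi$ or $K$ couplings of heavy baryons of either parity.

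Here we perform this calculation in the limit $m_Q\to\infty$ for all local baryon currents without derivatives. We separate the states both by parity and by the angular momentum $j$ of the light degrees of freedom. The main results are the one-loop functions in Eqs.~(\ref{Phi}) and (\ref{Psi}) and the sum rules in Eq.~(\ref{SR}). We use the position space method of~\cite{BB}, and reduce the baryon diagrams to exchanges between pairs of lines, as was done for two-point functions in~\cite{GKP}. Some twist-two building blocks are known from the quark bilinear with a Wilson line~\cite{Rad} and from products of two light currents~\cite{BM,Bali}. We derive them again in a form that also holds for tensor currents and at twist three.

Section~\ref{sec:2} contains the derivation of the sum rules and checks of the loop calculation. The couplings are evaluated in Section~\ref{sec:3}, and Section~\ref{sec:4} summarizes the results.

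\section{Theoretical Framework}
\label{sec:2}

For $m_Q\to\infty$, a spin-$1/2$ baryon has $j=0$ or $1$ and belongs to a flavor sextet or antitriplet. We denote the lowest negative parity multiplets with these quantum numbers by $6_j$ and $\bar3_j$. The light quarks are taken to be massless. We work in Euclidean space, with $x=\tau e_4$, meson momentum $\vec q=q_3e_3$ and $q^2=0$, and write $\bar u=1-u$ for any fraction $u$.

The correlation function and the currents are
\begin{equation}
\Pi(\tau)=\langle0|J_\Gamma(x)J^\dagger_{\Gamma'}(0)|P(q)\rangle,\qquad
J_\Gamma=\epsilon^{abc}\,t^*_{kl}\,(q_k^{aT}C\Gamma q_l^b)\,Q^c ,
\end{equation}
where $t$ is the flavor wave function. The static field $Q$ propagates as a Wilson line and its spin decouples. Negative parity requires $\Gamma$ to commute with $\gamma_4$. Thus $\Gamma=\gamma_4^\kappa\hat\Gamma$, with $\kappa=0,1$ and $\hat\Gamma=1$ or $\Sigma_i=-\frac i2\epsilon_{ijk}\gamma_j\gamma_k$. The four currents~\cite{WW} are listed in Table~\ref{tab:1}.

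\begin{table}[h]
\setlength{\tabcolsep}{10pt}
\begin{tabular}{cccccc}
\toprule
Multiplet & $\Gamma$ & $\kappa$ & $h$ & $c$ & $n_\Gamma$\\
\midrule
$\bar3_0$ & $1$ & 0 & $4$ & $-1$ & $9$\\
$\bar3_1$ & $\gamma_4\Sigma_i\propto\gamma_i\gamma_5$ & 1 & $2$ & $-1$ & $19/2$\\
$6_0$ & $\gamma_4$ & 1 & $-2$ & $0$ & $19/2$\\
$6_1$ & $\Sigma_i$ & 0 & $0$ & $0$ & $11$\\
\bottomrule
\end{tabular}
\caption{The negative parity currents. Here $\gamma_\mu\Gamma\gamma_\mu=h\Gamma$ and $c=h^2/8-|h|/2-h/4$. The constant $n_\Gamma$ enters Eq.~(\ref{N}). Primed symbols in the text refer to $\Gamma'$.}
\label{tab:1}
\end{table}

Between these states, parity and angular momentum allow only a $P$ wave. With unit-normalized baryon states, we write the amplitude, up to a phase, as
\begin{equation}
V=\frac{g}{f}\,\mathcal F\,q_3\,\tfrac14{\rm tr}(\hat\Gamma\Sigma_3\hat\Gamma'),\qquad
\mathcal F=2\,{\rm tr}(t^\dagger\lambda t').
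\label{V}
\end{equation}
Here $f$ is the meson decay constant, $\lambda$ is its flavor matrix, and ${\rm tr}\,t^\dagger t={\rm tr}\,\lambda^\dagger\lambda=1$. Three of the ten pairs of multiplets have $j=j'=0$ and do not couple, which leaves seven constants $g$. Adding the heavy quark spin gives the coupling of~\cite{ABS}, defined by the vertex $g_{--}\bar u\gamma_5u$:
\begin{equation}
|g_{--}|=\frac{2\sqrt{mm'}}{f}\,|\mathcal F g|\times
\begin{cases}2/3,& j=j'=1,\\ 1/\sqrt3,& j\ne j',\\ 0,& j=j'=0.\end{cases}
\label{gmm}
\end{equation}

The sextet Ioffe current used in~\cite{ABS} is Fierz equivalent to $(q^TC\gamma_\mu q)\gamma_\mu\gamma_5Q$. In the static limit its negative parity part is the $\mu=4$ term~\cite{NKK}, which has $j=0$. By Eq.~(\ref{gmm}), the sextet-sextet coupling obtained from it has no term of order $m_Q$. The leading sextet-sextet couplings require the current $6_1$. The antitriplet Ioffe current contains both $\bar3_0$ and $\bar3_1$, which a projection on parity does not separate.

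The trace in Eq.~(\ref{V}) is nonzero for the pairs $\{\hat\Gamma,\hat\Gamma'\}=\{\Sigma_1,\Sigma_2\}$ and $\{\Sigma_3,1\}$. For these components
\begin{equation}
\Sigma_3\Gamma=\eta\,\Gamma\Sigma_3,\qquad \gamma_3\Gamma=r\,\Gamma\gamma_3,\qquad r=(-1)^\kappa\eta ,
\end{equation}
with $\eta=-1$ for $j=j'=1$ and $\eta=+1$ for $j\neq j'$.

On the hadronic side, absorption of the meson at the time $w\tau$ gives
\begin{equation}
\Pi(\tau)=\int_0^1dw\,e^{iwqx}\;\tau FF'V\,e^{-\tau(\bar w\Lambda+w\Lambda')}+\dots ,
\end{equation}
where $F$ is the residue and $\Lambda=m-m_Q$. We call the coefficient of $e^{iwqx}$ the density. It is proportional to the double Borel transform, and equal Borel parameters correspond to $w=1/2$.

\emph{Leading order.} On the QCD side one light quark, the active one, ends in the meson, and the other is a spectator. Up to a phase and the flavor matrix~\cite{BBL},
\begin{equation}
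M(y,z)=\langle0|q(y)\bar q(z)|P\rangle=\frac f{12}\int_0^1du\,e^{iq(uy+\bar uz)}
\Big\{-i\slashed q\,\phi+\mu_P\big[\phi_p+i\psi\,\Omega(y-z)\big]\Big\}\gamma_5 ,
\end{equation}
with $\Omega(x)=\frac12[\slashed q,\slashed x]$ and $\mu_P=-2\langle\bar qq\rangle/f^2$. The twist-two distribution amplitude (DA) $\phi(u)=\phi(\bar u)$ is arbitrary. At twists three and four we keep the lowest conformal spin, so that $\phi_p=1$ and $\psi=u\bar u$.

The $P$-wave part of $M$ is the part odd in $q_3$. It is proportional to $q_3\Sigma_3\gamma_4(\phi+\mu_P\tau\psi\gamma_4)$. With factorized condensates, the spectator contributes $(\gamma_4/\tau^3-b)/2\pi^2$, where
\begin{equation}
b=b_0\,(1-m_0^2\tau^2/16),\qquad b_0=-\pi^2\langle\bar qq\rangle/6 .
\end{equation}
The density is therefore proportional to
${\rm tr}[\Gamma\Sigma_3(\phi+\mu_P\tau\psi\gamma_4)\Gamma'^\dagger(\tau^{-3}-b\gamma_4)]$.
We normalize the currents so that the two-point function is $\tau^{-6}-b^2$. Then, before continuum subtraction,
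\begin{equation}
gFF'e^{-\tau(\Lambda+\Lambda')/2}=\frac{\pi^2f^2}{6}\times
\begin{cases}
\phi(\frac12)/\tau^4-\mu_P\psi(\frac12)\,b,&\kappa=\kappa',\\[2pt]
\mu_P\psi(\frac12)/\tau^3-\phi(\frac12)\,b/\tau,&\kappa\ne\kappa'.
\end{cases}
\label{LO}
\end{equation}
Four couplings start at twist two and three start at twist three.

\emph{One-loop diagrams.} We now compute the correction to the first term in each line of Eq.~(\ref{LO}). We use the Feynman gauge, $d=4-2\epsilon$, the $\overline{\rm MS}$ scheme and an anticommuting $\gamma_5$, with the $\bar3_1$ current continued as $\gamma_i\gamma_5$. In $d$ dimensions $h^2$ becomes $h_d^2=h^2-4\epsilon|h|+O(\epsilon^2)$. Let
\begin{equation}
a=\frac{\alpha_sC_F}{4\pi},\qquad L=\ln\frac{\mu^2\tau^2e^{2\gamma_E}}4,\qquad \ell=\frac1\epsilon+L ,
\end{equation}
and let $D_n(x)$ be the Fourier transform of $(k^2)^{-n}$. The free quark propagator is $S=-\slashed\partial D_1$. Up to relative terms of order $\epsilon^2$,
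\begin{equation}
\partial_\mu D_{n+1}=-\frac{x_\mu}{2n}D_n,\qquad
g_s^2C_FD_2=-\frac a\epsilon e^{\epsilon L},\qquad
\mu^{2\epsilon}D_{1+\epsilon}=e^{\epsilon L}D_1 .
\label{D}
\end{equation}

Since the meson is a color singlet, a gluon with both ends on the same line has the color factor $C_F$. A gluon joining two different lines has $C_F/2$. The field $q^TC$ acts as the antiquark field of a meson current, so each exchange between different lines is half of the corresponding meson diagram. The self-energies of the on-shell legs are scaleless. There are four groups of diagrams.

(i) \emph{Diagrams not involving the active quark.} The spectator and Wilson line self-energies give the relative corrections
\begin{equation}
-a\Big(\frac1\epsilon+1\Big)(1-\epsilon)e^{\epsilon L}=-a\ell,\qquad
-4ae^{\epsilon L}\int_0^1dv\,\bar v\,v^{2\epsilon-2}=a(2\ell+4).
\end{equation}
The spectral density of the static-light meson correlator is proportional to $\omega^2[1+a(6\ln\frac{\mu}{2\omega}+17+\frac43\pi^2)]$~\cite{BG}. In position space, before renormalization, this correction is $a(3\ell+8+\frac43\pi^2)$. Half of it, together with the remaining half of the two self-energies, gives
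\begin{equation}
a\,\big(2\ell+6+\tfrac23\pi^2\big).
\label{common}
\end{equation}

(ii) \emph{Exchange between the active and static quarks.} It suffices to take a plane wave $e^{ipy}u_p$ with $\slashed pu_p=0$. Put $\chi(\beta)=e^{i\bar\beta px}u_p$, so that $ipx\,\chi=-\chi'$, and define
\begin{equation}
\mathcal K_1=\int_0^1d\beta\,\frac{\bar\beta}\beta[\chi(\beta)-\chi(0)],\qquad
\mathcal K_2=\int_0^1d\beta\,\frac{\ln\beta}\beta[\chi(\beta)-\chi(0)] .
\end{equation}
The meson diagram replaces $\chi(0)$ by
\begin{align}
&g_s^2C_F\int_0^1dv\int d^dy\,S(x-y)\,\slashed x\,D_1(y-\bar vx)\,e^{ipy}u_p\nonumber\\
&\quad=\frac{ae^{\epsilon L}}\epsilon\int_0^1dv\,d\alpha\,v^{2\epsilon}\Big(2i\bar\alpha\,px+\frac{2\epsilon}v\Big)\chi(v\alpha)\nonumber\\
&\quad=\frac{2ae^{\epsilon L}}\epsilon\int_0^1dv\,d\alpha\,v^{2\epsilon-1}\big[\chi(0)-(1-\epsilon)\chi(v\alpha)\big]\nonumber\\
&\quad=a\big[\ell\chi(0)-2(\ell+1)\mathcal K_1-4\mathcal K_2\big].
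\label{VQ}
\end{align}
The first step uses a Feynman parameter and $\slashed p\slashed xu_p=2px\,u_p$. The second is an integration by parts in $\alpha$.

(iii) \emph{Exchange between the active and spectator quarks.} Let $k$ be the spectator momentum and $K=k-\alpha p$. Acting on $u_p$, the meson vertex correction is
\begin{align}
&g_s^2C_F\int\frac{d^dl}{(2\pi)^d}\frac{\gamma_\mu(\slashed k+\slashed l)\Gamma(\slashed p+\slashed l)\gamma_\mu}{l^2(l+k)^2(l+p)^2}\nonumber\\
&\quad=a\int_0^1d\alpha\Big(\frac{\mu^2}{K^2}\Big)^{\epsilon}
\Big[\frac{h_d^2(1+2\epsilon)}{4\epsilon}\Gamma-\frac h2\frac{\slashed K\Gamma\slashed K}{K^2}
-\frac{2\bar\alpha(1+\epsilon)}{\epsilon}\frac{\slashed p\slashed K\Gamma}{K^2}\Big],
\label{vertex}
\end{align}
where $\alpha$ combines $l^2$ with $(l+p)^2$. We multiply by $-i\slashed k\,e^{i(p-k)x}/k^2$ and integrate over $k$, using
\begin{equation}
\frac1{k^2(K^2)^\nu}=\nu\int_0^1\frac{dv\,v^{\nu-1}}{(l^2)^{1+\nu}},\qquad l=k-\beta p,\quad\beta=v\alpha .
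\end{equation}
The second numerator becomes $l^2\Gamma\slashed l+[\beta\slashed p\slashed l-(\alpha-\beta)\slashed l\slashed p]\Gamma\slashed l$. It is reduced with $\gamma_\mu\slashed p\Gamma\gamma_\mu u_p=-h\slashed p\Gamma u_p$ and $[\Gamma,\slashed x]=0$. The third numerator becomes $\slashed l\slashed p\slashed l\Gamma$.

Define $\mathcal P[\rho]=ix^2\int_0^1d\beta\,\rho(\beta)\slashed p\Gamma\chi(\beta)$. By Eq.~(\ref{D}), the three terms of Eq.~(\ref{vertex}) replace the tree structure $\slashed x\Gamma\chi(0)$ by $a$ times
\begin{align}
Y_1&=\slashed x\Gamma\Big[\frac{h_d^2}4(\ell+1)\chi(0)+\frac{h^2}4\mathcal K_1\Big]+\frac{h^2}8\mathcal P[\bar\beta],\nonumber\\
Y_2&=\frac h2\slashed x\Gamma\int_0^1d\beta\,\big[\chi\ln\beta+(\bar\beta+\beta\ln\beta)\chi'\big]-\frac{h(h-2)}8\mathcal P[\bar\beta]\nonumber\\
&=-\frac h2\slashed x\Gamma\chi(0)-\frac{h(h-2)}8\mathcal P[\bar\beta],\nonumber\\
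Y_3&=\frac{e^{\epsilon L}}\epsilon\int_0^1dv\,d\alpha\,\bar\alpha v^\epsilon\big(2ipx\,\slashed x+i\epsilon x^2\slashed p\big)\Gamma\chi(v\alpha)\nonumber\\
&=-2\slashed x\Gamma\big[(\ell+1)\mathcal K_1+\mathcal K_2\big]-\mathcal P[\bar\beta+\ln\beta].
\label{Y}
\end{align}
Half the sum of Eqs.~(\ref{VQ}) and (\ref{Y}) is the baryon correction at the point $x$:
\begin{equation}
a\,\slashed x\Gamma\Big\{\Big[\Big(\frac12+\frac{h^2}8\Big)\ell+c\Big]\chi(0)
+\Big[\frac{h^2}8-2(\ell+1)\Big]\mathcal K_1-3\mathcal K_2\Big\}+\frac a2\mathcal P[\rho_h],
\label{end}
\end{equation}
where $\rho_h=(h/4-1)\bar\beta-\ln\beta$. The correction at the origin follows from $\Gamma\to\Gamma'$ and $w\to\bar w$. Only the Dirac equation was used, so Eq.~(\ref{end}) holds at both twists.

(iv) \emph{Exchange between the two ends of the active line.} Let $\widetilde M=\gamma_\rho M(\bar\alpha x,\beta x)\gamma_\rho$. Combining the three propagators and using Eq.~(\ref{D}) gives
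\begin{equation}
\delta M=-\frac{ae^{\epsilon L}}{2\epsilon}\int_{\alpha+\beta<1}\!\!d\alpha\,d\beta\,
\Big[\gamma_\nu\widetilde M\gamma_\nu+2\epsilon\gamma_4\widetilde M\gamma_4
+\gamma_\nu(\partial_\nu\widetilde M)\slashed x+\slashed x(\partial_\nu-iq_\nu)\widetilde M\gamma_\nu\Big].
\label{box}
\end{equation}
A further term with two derivatives is proportional to $\slashed q\slashed q=0$. Here $w=u\bar\alpha+\bar u\beta$, and the parameter integrals turn a DA into the density
\begin{equation}
\mathcal B[\phi]=\int_w^1du\,\frac wu\,\phi(u)+\int_0^wdu\,\frac{\bar w}{\bar u}\,\phi(u).
\end{equation}

\emph{Twist two.} Write $\varphi(\xi)=\phi(\frac{1+\xi}2)$ and $\varphi_0=\varphi(0)$, and define
\begin{equation}
I_0=\int_0^1\frac{\varphi\,d\xi}{1+\xi},\qquad
I_1=\int_0^1\frac{d\xi}\xi(\varphi-\varphi_0),\qquad
I_2=\int_0^1\frac{d\xi}\xi(\varphi-\varphi_0)\ln\frac\xi{1+\xi}.
\end{equation}
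At $w=1/2$ the density of $\chi(\beta)$ is $\varphi(\xi)/\bar\beta$ with $\xi=\beta/\bar\beta$ for $\beta<1/2$, and zero otherwise. Hence
\begin{equation}
\mathcal K_1=I_1-I_0+\varphi_0,\qquad\mathcal K_2=I_2-\frac{\pi^2}{12}\varphi_0,\qquad\mathcal B[\phi]=I_0 .
\end{equation}
In Eq.~(\ref{box}) the derivative terms vanish. The other two terms multiply $\gamma_3\gamma_5$ by $4(1-\epsilon)$, so this diagram gives $-2a(\ell-1)I_0$.

In $\mathcal P$ we have $p=uq$, and the $P$-wave part of $\slashed q\Gamma\slashed q$ is $(1-r)q_3q_4\gamma_4\Gamma\gamma_3$. The last term of Eq.~(\ref{end}) then has the tree structure, with coefficient
\begin{equation}
-a\frac{1-r}2\int_0^1d\beta\,\rho_h\chi'=-a\frac{1-r}2\Big\{\mathcal K_1+\frac h4\int_0^1d\beta\,[\chi(\beta)-\chi(0)]\Big\}.
\end{equation}
The terms proportional to $h$ cancel between the two ends, because $h+h'=0$ in both twist-two channels with $r=-1$.

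Let $\gamma=2+(h^2+h'^2)/8$. The total pole is $(a/\epsilon)[\gamma\varphi_0+(\varphi_0-2I_0-4\mathcal K_1)]$. Its first term is removed by the known renormalization of the two currents~\cite{GKY2}, and its second by that of the DA. Thus $\phi(\frac12)$ in the first line of Eq.~(\ref{LO}) is replaced by
\begin{align}
\Phi(L)=\varphi_0+a\Big\{&\Big[(\gamma+1)L+6+\frac{7\pi^2}6+c+c'\Big]\varphi_0-2(L-1)I_0\nonumber\\
&+(\gamma+r-7-4L)(I_1-I_0+\varphi_0)-6I_2\Big\}.
\label{Phi}
\end{align}
For $\phi=6u\bar u[1+a_2C_2^{3/2}(2u-1)]$, the ratios $(I_0,I_1,I_2)/\varphi_0$ are $(\frac12,-\frac12,\frac12)$ for the first term and $(\frac1{12},-\frac74,\frac{47}{24})$ for the second. This gives
\begin{equation}
\Phi=\frac32\Big[1+a\Big(\gamma L+\frac{7\pi^2}6+C_0\Big)\Big]
-\frac94a_2\Big[1+a\Big(\big(\gamma+\tfrac{25}6\big)L+\frac{7\pi^2}6+C_2\Big)\Big],
\label{Geg}
\end{equation}
with $C_0=4+c+c'$ and $C_2=C_0-\frac{25}4-\frac56(\gamma+r-3)$.

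\emph{Twist three.} We need the density multiplying $i\Omega(x)$. We treat the quark-gluon operators as independent operators and eliminate the two-quark ones in favor of $\bar q\gamma_5q$ with the $d$-dimensional equations of motion. The Dirac equations in $y$ and $z$ give $u(\phi_p+\psi')=\bar u(\phi_p-\psi')=(d-2)\psi$. Up to a common factor $1+O(\epsilon)$, the solution is
\begin{equation}
\psi=u\bar u\,(4u\bar u)^{-\epsilon},\qquad\phi_p=(1-\epsilon)(4u\bar u)^{-\epsilon}.
\label{WWd}
\end{equation}
Since $\Omega(\bar\beta x)=\bar\beta\,\Omega(x)$, the density of $\chi(\beta)$ is now $\psi(w/\bar\beta)$. At $w=1/2$ and $\epsilon=0$,
\begin{equation}
\psi=\tfrac14,\qquad\mathcal K_1=\tfrac14(1-2\ln2),\qquad
\mathcal K_2=\tfrac14\big(2\ln2-\tfrac{\pi^2}{12}\big),\qquad\mathcal B[\phi_p]=\ln2 .
\label{K3}
\end{equation}

In Eq.~(\ref{box}), $\phi_p$ contributes $a(1-2\ell)\mathcal B[\phi_p]$ through the derivative terms. The DA $\psi$ contributes a finite term, because $\gamma_\rho\Omega\gamma_\rho=-2\epsilon\Omega$. The derivative terms multiply $\Omega e^{iwqx}$ by $-6-i(2w-1)qx$ in the $P$ wave. After an integration by parts, this contribution is $a\{-6G+[(2w-1)G]'\}$, where
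\begin{equation}
G(w)=\frac12\int_0^1du\,\psi(u)\Big[\min\Big(\frac wu,\frac{\bar w}{\bar u}\Big)\Big]^2 .
\end{equation}
At $w=1/2$ it equals $-4aG(\frac12)=a(\frac12-\ln2)$.

The total coefficient of $a\ell$ is $(\gamma-3)\psi+R$, with $R=4\psi-4\mathcal K_1-2\mathcal B[\phi_p]$. The pole of the first term is removed by the renormalization of the currents and of $\mu_P$. By Eq.~(\ref{K3}), $R$ vanishes at $\epsilon=0$, so no pole remains, but $R/\epsilon$ leaves a finite term. Put $\mathcal J=\int_0^1d\xi\,\ln(1-\xi^2)/(1+\xi)$. From Eq.~(\ref{WWd}), the coefficients of $\epsilon$ in $\psi$, $\mathcal K_1$ and $\mathcal B[\phi_p]$ are $0$, $\frac{\pi^2}{48}+\frac12\mathcal J$ and $-\ln2-\mathcal J$. Therefore
\begin{equation}
R/\epsilon=2\ln2-\pi^2/12 .
\end{equation}

In $\mathcal P$, the factor $ip_\mu$ now stands for $\partial/\partial y_\mu$ acting on $M(y,0)$. The derivative acts on the exponential multiplying $\phi_p$, on $\Omega$, and on the exponential multiplying $\psi$. The $P$-wave parts of these three terms have the tree structure, with $\psi$ replaced by
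\begin{equation}
-ru+(h-r)\psi-(u\psi)'=(1-r)u^2+(h-2r-2)u\bar u .
\end{equation}
The last term of Eq.~(\ref{end}) thus has the density $aU/4$ at $w=1/2$, where
\begin{align}
U&=\frac12\int_0^1d\xi\,\rho_h\Big(\frac\xi{1+\xi}\Big)\big[(1-r)(1+\xi)+(h-2r-2)(1-\xi)\big]\nonumber\\
&=\frac{1-r}2\Big(\frac h4-\frac12+2\ln2\Big)+\frac{h-2r-2}2\Big(\frac h4(2\ln2-1)+\frac12\Big).
\end{align}
Adding all terms, we find that $\psi(\frac12)$ in the second line of Eq.~(\ref{LO}) is replaced by
\begin{align}
\Psi(L)&=\frac14\Big[1+a\Big((\gamma-3)L+\frac{5\pi^2}6+C_3\Big)\Big],\nonumber\\
C_3&=8-4\ln2+c+c'+(\gamma-6)(1-2\ln2)+U+U' .
\label{Psi}
\end{align}
The constants for all seven transitions are collected in Table~\ref{tab:2}.

\begin{table}[h]
\setlength{\tabcolsep}{8pt}
\begin{tabular}{ccccccc}
\toprule
Transition & $\eta$ & $(r,r')$ & $\gamma$ & $C_0$ & $C_2$ & $C_3$\\
\midrule
$6_1\,6_1$ & $-$ & $(-,-)$ & $2$ & $4$ & $-7/12$ & \\
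$\bar3_1\,\bar3_1$ & $-$ & $(+,+)$ & $3$ & $2$ & $-61/12$ & \\
$6_0\,\bar3_1$ & $+$ & $(-,-)$ & $3$ & $3$ & $-29/12$ & \\
$6_1\,\bar3_0$ & $+$ & $(+,+)$ & $4$ & $3$ & $-59/12$ & \\
$6_1\,6_0$ & $+$ & $(+,-)$ & $5/2$ & & & $3/2+6\ln2$\\
$6_1\,\bar3_1$ & $-$ & $(-,+)$ & $5/2$ & & & $3+4\ln2$\\
$\bar3_1\,\bar3_0$ & $+$ & $(-,+)$ & $9/2$ & & & $9/2+2\ln2$\\
\bottomrule
\end{tabular}
\caption{The one-loop constants in Eqs.~(\ref{Geg}) and (\ref{Psi}).}
\label{tab:2}
\end{table}

\emph{Checks.} The logarithms in Eq.~(\ref{Geg}) reproduce the anomalous dimensions $0$ and $25/6$ of the first two Gegenbauer moments. The finite parts can be tested against two independent calculations.

First, at $q=0$ the scalar part of $M$ gives the coefficient of $\langle\bar qq\rangle$ in the nondiagonal two-point functions. Equation~(\ref{box}) then gives $a(2-4\ell)$. With Eqs.~(\ref{common}) and (\ref{end}), the correction is $a[(\gamma-3)L+7+\frac23\pi^2]$ for both $(h,h')=(4,-2)$ and $(2,0)$. In the spectral density $L\to2\ln\frac\mu{2\omega}+3$, so the coefficients of $\alpha_s/4\pi$ are
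\begin{equation}
4\ln\frac\mu{2\omega}+\frac{46}3+\frac{8\pi^2}9,\qquad
-\frac43\ln\frac\mu{2\omega}+\frac{22}3+\frac{8\pi^2}9 .
\end{equation}
These are Eqs.~(24) and (25) of~\cite{GKY2}, obtained there from eight two-loop diagrams.

Second, the spectator self-energy, Eq.~(\ref{Y}) at both ends and Eq.~(\ref{box}) form the correction to a product of two light currents. For $h=h'=2$, $r=1$ and forward kinematics, its moments $N=1,2,3$ are $a$ times $-3$, $\frac83L-\frac{20}3$ and $\frac{25}6L-\frac{55}6$. Fourier transformation at $\mu^2=Q^2$ sets $L\to1+H_{N-1}$, where $H_n$ is the harmonic number. The results $-3$, $-\frac43$ and $\frac54$ are the known moments of the coefficient function of $F_3$~\cite{BBDM}.

\emph{Twist four.} The two-particle term adds $-\frac14\tau^2\cdot\frac{50}3\delta^2w^2\bar w^2$ to $\phi$~\cite{BBL}. In the Fock--Schwinger gauge the three-particle terms come only from the spectator. Its propagator contains the chromomagnetic field $\vec B(vx)$ with weight $1$ and the chromoelectric field $\vec E(vx)$ with weight $2v-1$. Four operators can contribute to the $P$ wave:
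\begin{equation}
\bar q\gamma_4B_3q,\qquad\bar q\gamma_4\gamma_5E_3q,\qquad
\bar q(\vec\gamma\gamma_5\times\vec B)_3q,\qquad\bar q(\vec\gamma\times\vec E)_3q .
\end{equation}
By $G$ parity, the densities of the last two are odd under $w\to\bar w$. The DA of the second vanishes at the lowest conformal spin~\cite{BBL}. The first moves $\Sigma_3$ from the active line to the spectator line, which multiplies the trace by $\eta$.

For two transverse vector currents, where $\eta=-1$, the complete coefficient is $\frac{80}3=\frac{50}3+10$~\cite{Kho}. The baryon color factor is half as large. Hence the complete coefficient in our case is $\frac{50}3-5\eta$ at $w=1/2$.

\emph{Sum rules.} We subtract the continuum by quark-hadron duality when the mean of the two baryon energies exceeds $\omega_0$. This amounts to $\tau^{-n-1}\to E_n$ and $\tau^{-n-1}L\to E_nL_n$, with
\begin{equation}
E_n=\int_0^{\omega_0}d\omega\,\frac{\omega^n}{n!}e^{-\omega\tau},\qquad
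L_n=2H_n+\frac2{E_n}\int_0^{\omega_0}d\omega\,\frac{\omega^n}{n!}e^{-\omega\tau}\ln\frac\mu{2\omega}.
\end{equation}
Massless diagrams are unchanged by $\Gamma\to\Gamma\gamma_5$. The perturbative two-point functions of~\cite{GKY1}, quoted in Eq.~(12) of~\cite{GKY2}, therefore apply to our currents in the same scheme:
\begin{equation}
F^2e^{-\Lambda\tau}=N_\Gamma=E_5\Big\{1+a\Big[\Big(2+\frac{h^2}4\Big)L_5+\frac{4\pi^2}3+n_\Gamma\Big]\Big\}-b^2 .
\label{N}
\end{equation}
We omit the gluon condensate, which changes $N_\Gamma$ by a few percent. The NLO sum rules are
\begin{equation}
g=\frac{\pi^2f^2}6\,\frac{X-Z}{\sqrt{N_\Gamma N_{\Gamma'}}},
\label{SR}
\end{equation}
where the leading term $X$ and the power correction $Z$ are
\begin{align}
\kappa=\kappa':\quad&X=E_3\Phi(L_3),&&Z=\frac{\delta^2}{64}\Big(\frac{50}3-5\eta\Big)E_1+\frac{\mu_P}4b,\nonumber\\
\kappa\neq\kappa':\quad&X=\mu_PE_2\Psi(L_2),&&Z=b_0\Big[\varphi_0E_0-\Big(\frac{m_0^2}{16}\varphi_0+\frac{25}{96}\delta^2\Big)\tau\Big].
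\end{align}

The positive parity currents are $\Gamma\gamma_5$, and they anticommute with $\gamma_4$. Their NLO sum rules are Eqs.~(\ref{N}) and (\ref{SR}) with the sign of every term containing $b$ or $b_0$ reversed.

\section{Numerical Analysis}
\label{sec:3}

At $\mu=1$~GeV we take $a=0.05$ (that is, $\alpha_s=0.47$), $f=0.13$~GeV, $\langle\bar qq\rangle=-(0.245~{\rm GeV})^3$ and $m_0^2=0.8~{\rm GeV}^2$. Then $\mu_P=1.74$~GeV. For the DAs we use $\delta^2=0.18~{\rm GeV}^2$~\cite{BBL} and $a_2=0.15\pm0.05$, a range that covers the lattice result~\cite{RQCD} evolved to this scale. The working region is
\begin{equation}
0.4~{\rm GeV}\le T=1/\tau\le0.6~{\rm GeV},\qquad\omega_0=(1.6\pm0.1)~{\rm GeV}.
\end{equation}
The lower limit on $T$ keeps $Z$ below half of $X$ at the central threshold. At the center of the region, in powers of GeV,
\begin{gather}
E_0=0.480,\quad E_1=0.207,\quad E_2=0.0775,\quad E_3=0.02484,\quad E_5=0.001647,\nonumber\\
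L_2=1.89,\quad L_3=2.20,\quad L_5=2.75,\quad b=0.01935 .
\end{gather}
The duality interval then contains $62\%$ of the LO twist-three term, $40\%$ of the twist-two term and only $11\%$ of the perturbative two-point function. The numerical results therefore rely heavily on duality.

The logarithmic derivative of Eq.~(\ref{N}) gives $\Lambda\simeq1.33$~GeV for all four currents, which is $0.57$~GeV above the $\Lambda_Q$ value of~\cite{GKY2}. This agrees with the lattice splittings of $0.5$--$0.6$~GeV for the two sextets~\cite{WW}. The observed $\bar3_1$ lies about $0.25$~GeV below the sum rule value, and the lattice $\bar3_0$ about $0.5$~GeV above it. The antitriplet couplings, especially those of $\bar3_0$, are thus less secure.

\begin{table}[h]
\setlength{\tabcolsep}{6pt}
\begin{tabular}{ccccccc}
\toprule
Transition & $X$ & $Z$ & $\sqrt{N_\Gamma N_{\Gamma'}}$ & LO & NLO & $|g|$\\
\midrule
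$6_1\,6_1$ & 55.7 & 21.0 & 3.72 & 0.04, 0.17, 0.22 & 0.24, 0.26, 0.26 & $0.26\pm0.09$\\
$\bar3_1\,\bar3_1$ & 57.0 & 21.0 & 3.82 & 0.04, 0.17, 0.22 & 0.25, 0.26, 0.27 & $0.26\pm0.09$\\
$6_0\,\bar3_1$ & 57.8 & 15.2 & 3.82 & 0.22, 0.30, 0.32 & 0.31, 0.31, 0.31 & $0.31\pm0.07$\\
$6_1\,\bar3_0$ & 62.0 & 15.2 & 4.07 & 0.22, 0.30, 0.32 & 0.32, 0.32, 0.31 & $0.32\pm0.07$\\
$6_1\,6_0$ & 55.5 & 8.4 & 3.77 & 0.76, 0.55, 0.47 & 0.43, 0.35, 0.31 & $0.35\pm0.12$\\
$6_1\,\bar3_1$ & 55.7 & 8.4 & 3.77 & 0.76, 0.55, 0.47 & 0.43, 0.35, 0.31 & $0.35\pm0.12$\\
$\bar3_1\,\bar3_0$ & 62.3 & 8.4 & 4.12 & 0.76, 0.55, 0.47 & 0.45, 0.36, 0.32 & $0.36\pm0.12$\\
\bottomrule
\end{tabular}
\caption{The seven static couplings. $X$ and $Z$ (in $10^{-3}~{\rm GeV}^4$) and $\sqrt{N_\Gamma N_{\Gamma'}}$ (in $10^{-3}~{\rm GeV}^6$) are central NLO values. The columns LO and NLO give $g$ at $T=0.4$, $0.5$ and $0.6$~GeV, with $\omega_0=1.6$~GeV.}
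\label{tab:3}
\end{table}

The couplings are given in Table~\ref{tab:3}. The radiative corrections multiply the twist-two terms by $1.9$--$2.1$, the twist-three terms by $1.6$--$1.8$ and the perturbative two-point functions by $2.5$--$2.9$. They cancel only partly in the ratio, which we leave unexpanded. The three twist-three couplings decrease by about $35\%$. In the twist-two channels the leading term and the power correction cancel strongly at LO, and the first two couplings vary by a factor of about six across the working region. At NLO this variation is about $10\%$.

The errors combine in quadrature the ranges of $T$, $\omega_0$ and $a_2$ with three further variations. We vary $a$ by $20\%$. We vary the twist-three term by $15\%$ to allow for higher conformal spins. We vary all power corrections by $50\%$, since their radiative corrections are unknown and could reduce the gain in stability. These errors are estimates and do not cover a failure of duality.

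Table~\ref{tab:4} lists representative values of $g_{--}$. All other channels follow from Eqs.~(\ref{V}) and (\ref{gmm}).

\begin{table}[h]
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lccc}
\toprule
Channel & $|\mathcal F|$ & Charm & Bottom\\
\midrule
$\Sigma_{Q1}\to\Sigma_{Q1}\pi^\pm$ & $\sqrt2$ & $11\pm4$ & $23\pm8$\\
$\Sigma_{Q1}\to\Sigma_{Q0}\pi^\pm$ & $\sqrt2$ & $12\pm4$ & $27\pm9$\\
$\Sigma_{Q0}\to\Lambda_{Q1}\pi^\pm$ & $\sqrt2$ & $11\pm2$ & $24\pm5$\\
$\Sigma_{Q1}\to\Lambda_{Q1}\pi^\pm$ & $\sqrt2$ & $14\pm5$ & $31\pm11$\\
$\Omega_{Q1}\to\Xi'_{Q1}\bar K$ & $\sqrt2$ & $9\pm3$ & $19\pm7$\\
$\Omega_{Q0}\to\Xi_{Q1}\bar K$ & $\sqrt2$ & $9\pm2$ & $20\pm4$\\
$\Xi_{Q1}\to\Lambda_{Q1}\bar K$ & $1$ & $6\pm2$ & $14\pm5$\\
\bottomrule
\end{tabular}
\caption{$|g_{--}|$ for $\sqrt{mm'}=2.8$~GeV (charm) and $6.1$~GeV (bottom). The second subscript is $j$. For kaons we put $f=0.156$~GeV in Eq.~(\ref{gmm}). Other $SU(3)$ breaking effects and $1/m_Q$ corrections are not included in the values or the errors.}
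\label{tab:4}
\end{table}

The sextet-sextet entries involve $6_1$ and have no leading power counterpart in~\cite{ABS}. The sextet-sextet values found there are nearly equal for charm and bottom, as expected if the term of order $m_Q$ is absent. For $\Sigma_Q\to\Lambda_Q\pi$, Ref.~\cite{ABS} gives $3\pm1$ for charm and $8\pm2$ for bottom. These are about three times smaller than our $\Sigma_{Q0}\to\Lambda_{Q1}\pi$ values, but they refer to a current that mixes the two antitriplets.

The method can be tested on the positive parity baryons. In the convention of~\cite{DLM}, their sextet-sextet and sextet-antitriplet couplings are $g_2=2g$ and $g_3=\sqrt2\,g$. We keep $T=0.5$~GeV and take $\omega_0=1.3$ and $1.2$~GeV, respectively, following the thresholds of~\cite{GKY2}. The four twist-two sum rules give
\begin{equation}
g_2=0.83\text{--}0.84,\qquad g_3=0.76\text{--}0.78,
\end{equation}
where the ranges show only the dependence on the currents. The static lattice results are $g_2=0.84\pm0.20$ and $g_3=0.71\pm0.13$~\cite{DLM}. The three twist-three sum rules give $g_2\simeq1.2$ and $g_3\simeq1.0$. This suggests that the last three couplings in Table~\ref{tab:3} lie in the lower part of their ranges.

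\section{Conclusion}
\label{sec:4}

We have derived NLO light cone sum rules for the seven static couplings that describe the interaction of spin-$1/2$ negative parity heavy baryons with $\pi$ and $K$ mesons. The one-loop terms are given in closed form at twists two and three, and the diagrams reproduce known results in the soft and forward limits. The couplings have central values between $0.26$ and $0.36$. The leading sextet-sextet couplings involve the $j=1$ multiplet, which the Ioffe current does not interpolate in the static limit. For positive parity, the twist-two sum rules agree with lattice QCD, while the twist-three ones are about $40\%$ higher. The $1/m_Q$ and $SU(3)$ breaking corrections, and the radiative corrections to the power terms, remain to be calculated.

\end{document}
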